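# Planar and non-planar ladder integrals for light $N_f$ contributions to $gg\to t\bar t$ at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine a function space for the $gg\to t\bar t$ integrals with $L$ loops and at least $L-1$ closed light-quark loops, for every $L$ and to all orders in $\epsilon=(4-d)/2$. They are multiple polylogarithms in a fixed alphabet of eleven letters. Nine of these are the two-loop letters, and they also suffice for planar and crossed ladders of any length with one massive rung. The other two, $m^2s+(m^2-t)^2$ and $m^2s+(m^2-u)^2$, are already needed at three loops. The proof is a cut-and-paste computation which closes on a finite list of cones of $2\times2$ matrices.

## 1 Introduction

The virtual corrections to top quark pair production are known analytically through two loops. The light-quark part of the gluon channel [2] rests on the double box integrals of von Manteuffel and Studerus [1], who expressed them through weight four in terms of multiple polylogarithms. The complete two-loop amplitudes, which also involve elliptic curves and a curve of genus two, are now available through $\mathcal O(\epsilon^2)$ [3]. At three loops, planar families with one massive line and the same kinematics were solved in [4]. All of these calculations use differential equations and treat one loop order at a time.

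Here we treat all loop orders at once. We show that the functions found in [1] for the non-planar double box describe planar and non-planar ladders of arbitrary length, with any numerators and propagator powers. With two further letters they describe every diagram for the $N_f^{L-1}$ term of the $L$-loop amplitude. We also prove that these two letters cannot be dropped. A new three-loop letter is reported in [4] as well. We have not compared it with ours and claim no priority for the letter itself. Our results fix the functions and the possible denominators; we do not compute their coefficients.

The closest all-loop result known to us is Panzer's theorem on massless planar ladder boxes [6, Theorem 3.6.24], which builds on work of Brown [5]. From it we take the idea of following a few ratios of graph polynomials while lines are added. In place of linear reducibility we use a refined Euler characteristic. Related cut-and-paste computations appear in [7, 8]. That jumps of the Euler characteristic locate the singularities was proposed in [9] and proved for generic exponents in [10]. We add a condition which forces the $\epsilon$ expansion to be polylogarithmic.

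Section 2 defines the integrals and states this condition. Section 3 treats the ladders and section 4 the light $N_f$ contributions. The appendices contain the proof of the condition, the integration contours and a three-loop Mellin–Barnes calculation.

## 2 Calculational method

The incoming momenta satisfy $p_1^2=p_2^2=0$ and the outgoing ones $p_3^2=p_4^2=m^2$. We write $p_{12}=p_1+p_2$, $s=p_{12}^2$, $t=(p_1-p_3)^2$ and $u=(p_2-p_3)^2$. We consider three families, together with their mirror images under $t\leftrightarrow u$.

**Family I (ladders).** We start from a massless core with marked vertices $v_1,\dots,v_4$.

- The *crossed core* is a square with corners $v_3,v_1,v_4,v_2$ in cyclic order.
- A *chain core* is a single line. One end is either a vertex $v_1=v_3$, or a corner of a triangle whose other corners are $v_1$ and $v_3$. The other end has the same two options with $v_2$ and $v_4$.

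We then add any number of massless *side lines* and *rungs*, in any order. A side line is attached at $v_3$ or $v_4$, and the mark moves to its free end. A rung joins $v_3$ and $v_4$. Finally, we add one rung of mass $m$ and attach $p_i$ at $v_i$.

**Family II** is the one-loop box in which $p_1$ enters between two massless lines and $p_2$ between two massive lines. The vertex of $p_1$ may be replaced by a massless triangle.

**Family III** is the one-loop box with one massless and three massive lines.

Propagator powers have the form $n_e+\kappa_e\epsilon$ with integers $n_e$. This includes contracted lines and chains of massless bubbles. Polynomial numerators are allowed, since they only shift the powers and the dimension [11]. We assume that the integral is regulated by $\epsilon$, and we divide out an overall power of $m^2$. In [1], the sectors `tt2nA:7:463` and `tt2pE:5:333` belong to family I, the `tt2pD` sectors to family II and the `tt2pC` sector to family III.

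We use the variables of [1], $s=-m^2(1-x)^2/x$, $y=-t/m^2$ and $z=-u/m^2=-y-(1+x^2)/x$, and abbreviate

$$\mu=\frac{m^2}{s},\qquad \tau=\frac{m^2-t}{s}=\mu(1+y),\qquad \bar\tau=1-\tau=\mu(1+z).$$

Let $S_9\subset\mathbb C^2$ be the set where none of the nine letters

$$x,\quad 1\pm x,\quad y,\quad 1+y,\quad x+y,\quad 1+xy,\quad 1+x^2+xy,\quad 1-x+x^2+xy \tag{2.1}$$

vanishes. On $S_9$ the functions

$$\mu,\quad \tau,\quad\bar\tau,\quad \tau-\mu=\mu y,\quad \bar\tau-\mu=\mu z,\quad \tau\bar\tau-\mu=-\mu^2(x+y)(1+xy)/x \tag{2.2}$$

are regular and non-zero. Moreover, $\lambda^2-\lambda+\mu$ has the two distinct rational roots $1/(1-x)$ and $-x/(1-x)$. We obtain $S_{11}$ by also removing the zeros of

$$x(1+y)^2-(1-x)^2\ \propto\ \mu+\tau^2,\qquad (1-x+x^2+xy)^2-x(1-x)^2\ \propto\ \mu+\bar\tau^2 . \tag{2.3}$$

Multiple polylogarithms are defined by $G(w_1,\dots,w_n;x)=\int_0^x \frac{d\xi}{\xi-w_1}G(w_2,\dots,w_n;\xi)$, with $G(;x)=1$ and $G(0,\dots,0;x)=\ln^n(x)/n!$. As in [1], a generalised weight $[f(o)]$ stands for the kernel $d\ln f$. Let $\mathcal M_9$ be the space of finite sums of terms

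$$r(x,y)\,G(\vec w;y)\,G(\vec w';x), \tag{2.4}$$

where $r$ is a rational function over $\mathbb C$ whose denominator is a product of letters, and

$$w_i\in\Big\{0,-1,-x,-\tfrac1x,-\tfrac{1+x^2}{x},-\tfrac{1-x+x^2}{x}\Big\},\qquad w_i'\in\{0,\pm1,[1+o^2],[1-o+o^2]\}.$$

These are exactly the weights of the non-planar solution in [1]. For $\mathcal M_{11}$ we admit the letters (2.3) in $r$ and add

$$w_i\in\Big\{-1\pm\tfrac{1-x}{\sqrt x},\ -\tfrac{1-x+x^2}{x}\pm\tfrac{1-x}{\sqrt x}\Big\},\qquad w'_i\in\{[1-3o+o^2],[1-3o+5o^2-3o^3+o^4]\}.$$

Iterated integrals of the $d\ln$ forms of the letters take the form (2.4) when we integrate first along $y=0$ and then in $y$.

Our tool is the class of a family of varieties. For a map $f:Y\to B$ we put

$$[Y]=\sum_j(-1)^j\,[R^jf_!\mathbb C]$$

in the Grothendieck group of constructible sheaves on $B$. This class records the Euler characteristic of each fibre together with the traces of the monodromy. It is additive under cutting $Y$ into an open and a closed part, and it is compatible with base change, push-forward and products. We need only the following rules. A section or a bundle of affine spaces counts as $1$. A line bundle with one section removed counts as $0$, and so does a hyperbola $aa'=c$ with $c\neq0$. A family of smooth projective conics counts as $2$. We call a class *constant* if it is an integer multiple of $[B]$.

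**Criterion.** *Let $S$ be $S_9$ or $S_{11}$. Let $f_1,\dots,f_k$ be polynomials in $a\in(\mathbb C^*)^n$ with coefficients regular on $S$, and let*

$$X=\{f_1\cdots f_k\ne0\}\subset(\mathbb C^*)^n\times S.$$

*Suppose that $[X]$ is constant over $S$. Then, for every compact twisted cycle $\sigma$, all Taylor coefficients of*

$$P_\sigma(\nu)=\int_\sigma\prod_{i=1}^n a_i^{\nu_i}\frac{da_i}{a_i}\prod_{j=1}^k f_j^{\nu_{n+j}}$$

*about an integer point $\nu$ lie in $\mathcal M_9$ or $\mathcal M_{11}$, respectively.*

The proof is in appendix A. In appendix B we show that the conclusion passes to the Laurent coefficients of our Feynman integrals, if the $f_j$ include the Symanzik polynomials $\mathcal U$ and $\mathcal F/s$ with one Schwinger parameter set to one. Further $\mathcal U$ polynomials of massless subgraphs may be included with exponent zero. It remains to compute classes.

## 3 Results for planar and non-planar ladders

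**Theorem 1.** *Every Laurent coefficient of an integral of family I lies in $\mathcal M_{11}$. It lies in $\mathcal M_9$ unless the core has two triangles.*

### 3.1 Graph polynomials

Let $H$ be the massless part of a ladder, with off-shell momenta $q$ and $p_{12}-q$ leaving at $v_3$ and $v_4$. The four squares below form a basis of the invariants. We can therefore define a $2\times 2$ matrix $M$, depending only on the Schwinger parameters, by

$$-\mathcal F_H/\mathcal U_H=M_{11}q^2+M_{12}(q-p_1)^2+M_{21}(q-p_2)^2+M_{22}(q-p_{12})^2 .$$

Put $Q=\det M$ and $Z=\sum_{ij}M_{ij}$. Let $e_1,e_2$ be the standard basis of $\mathbb C^2$, let $e_3=e_1-e_2$, and write $E_{ij}=e_ie_j^T$. Completing the square gives

$$-\mathcal F_H/\mathcal U_H=Z(q-\alpha p_1-\beta p_2)^2+s\,Q/Z,\qquad M=Z\begin{pmatrix}1-\beta\\ \beta\end{pmatrix}\begin{pmatrix}1-\alpha&\alpha\end{pmatrix}+\frac QZE_{33}, \tag{3.1}$$

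with $Z\alpha=M_{12}+M_{22}$ and $Z\beta=M_{21}+M_{22}$.

A side line with parameter $a$ leaves $\mathcal U_H$ unchanged and adds $aE_{11}$ or $aE_{22}$ to $M$. For a rung, the Gaussian integration over the new loop momentum replaces $Z$ by $aZ/(a+Z)$ and keeps $\alpha$, $\beta$ and $Q/Z$ fixed. Hence

$$M\to M'=\frac{aM+QE_{33}}{a+Z},\qquad \mathcal U_H\to(a+Z)\,\mathcal U_H. \tag{3.2}$$

For the massive rung, with parameter $b$, we also add $m^2b$ to $\mathcal F/\mathcal U$ and set $q=p_3$. Using

$$(p_3-\alpha p_1-\beta p_2)^2=m^2-s\ell,\qquad \ell=\tau\alpha(1-\beta)+\bar\tau(1-\alpha)\beta,$$

we find $\mathcal U=\mathcal U_HU$ and $\mathcal F=s\,\mathcal U_HF$ with

$$U=b+Z,\qquad F=\mu b^2+b\Lambda-Q,\qquad \Lambda=\tau M_{12}+\bar\tau M_{21}. \tag{3.3}$$

We set $b=1$. Let $Y_H$ be the set of non-zero Schwinger parameters of $H$ for which the $\mathcal U$ polynomials of the core and of all later stages are non-zero. Let $\rho_H$ be the class of the map $M:Y_H\to\mathbb C^4$. We apply the criterion to $X=\{UF\ne0\}\subset Y_H\times S$.

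### 3.2 A closed list of cones

We denote the line spanned by $E_{ij}$ by the same symbol. Let $\Sigma$ be the space of symmetric matrices, and define

$$R_i=\{e_iw^T\},\qquad C_j=\{we_j^T\},\qquad \mathcal Q=\{Q=0\},\qquad \Delta=\Sigma\cap\mathcal Q,$$

$$T_{ij}=R_i+C_j,\qquad \Theta_k=\Sigma\cap T_{kk},\qquad D_{ij,k}=E_{ij}+E_{kk}\quad(i,j\neq k).$$

Here $w\in\mathbb C^2$ is arbitrary and all indices run from 1 to 3. Our list consists of the 41 cones

$$0,\ E_{ij},\ R_i,\ C_j,\ \Delta,\ \mathcal Q;\qquad D_{ij,k},\ \Theta_k,\ T_{ij},\ \Sigma,\ \mathbb C^4. \tag{3.4}$$

For two triangles we add the plane $N=E_{13}+E_{32}$.

**Lemma.** *The class $\rho_H$ is an integer combination of the classes of the cones (3.4) and of $N$. The plane $N$ occurs only if the core has two triangles.*

*Proof.* We begin with the cores. For the crossed core, let $a_1,a_2,a_3,a_4$ belong to the lines $v_3v_1$, $v_1v_4$, $v_3v_2$, $v_2v_4$. Then

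$$M=\frac{(a_3,a_4)^T(a_1,a_2)}{a_1+a_2+a_3+a_4}.$$

Consider a matrix $ww'^T$ with non-zero entries, and write $|w|=w_1+w_2$. Its fibre consists of $(a_3,a_4)=w/c$ and $(a_1,a_2)=w'/c'$ with

$$c'|w|+c|w'|=1,\qquad cc'\neq0.$$

This is a line minus two points if $|w||w'|\ne0$, and it has class zero otherwise. Thus the class is $-1$ where neither $w$ nor $w'$ is proportional to an $e_k$, and zero elsewhere:

$$\rho_H=-[\mathcal Q]+\sum_i[R_i]+\sum_j[C_j]-\sum_{i,j}[E_{ij}]+4[0].$$

The same computation with $a_4=0$ gives the class of a triangle at $v_1$,

$$-[R_1]+[E_{11}]+[E_{12}]+[E_{13}]-2[0]. \tag{3.5}$$

A triangle at $v_2$ likewise involves $C_2,E_{22},E_{12},E_{32},0$. The line of a chain core has class $[E_{12}]-[0]$. Along a chain the matrices add. For linear spaces, the addition map $V\times W\to V+W$ has class $[V+W]$. All sums which arise are in (3.4), except $E_{13}+E_{32}=N$.

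Next we describe the steps. Let $P_k$ be push-forward along the direction $E_{kk}$, followed by pull-back to $\mathbb C^4$. Since $a\ne0$, a side line acts as $P_1-1$ or $P_2-1$.

For a rung, (3.2) has the inverse $M=(aM'-Q'E_{33})/(a-Z')$, with $a\neq0,Z'$. For a cone $V$, the condition $M\in V$ therefore reads $M'-(Q'/a)E_{33}\in V$.

- If $Q'\neq0$, then $c=-Q'/a$ runs over all $c\neq0$ with $\det(M'+cE_{33})=Q'+cZ'\neq0$.
- If $Q'=0$, the condition is $M'\in V$, and the range of $a$ has class $-1$ for $Z'\ne0$ and $0$ for $Z'=0$.

So a rung acts as

$$\rho\ \mapsto\ 1_{Q\ne0}\,P_3(1_{Q\neq0}\,\rho)-\rho+1_{Q=Z=0}\,\rho ,$$

where $1_W$ means multiplication by $[W]$, and $\{Q=Z=0\}=R_3\cup C_3$.

It remains to check that the span of the list is stable under intersection with $\mathcal Q$, $R_3$, $C_3$ and under the $P_k$. The cones before the semicolon in (3.4) lie in $\mathcal Q$ and are closed under mutual intersection. For the others,

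$$D_{ij,k}\cap\mathcal Q=E_{ij}\cup E_{kk},\quad \Theta_k\cap\mathcal Q=E_{kk},\quad T_{ij}\cap\mathcal Q=R_i\cup C_j,\quad N\cap\mathcal Q=E_{13}\cup E_{32},$$

while $\Sigma$ and $\mathbb C^4$ give $\Delta$ and $\mathcal Q$.

For linear $V$ we have $P_k[V]=[V+E_{kk}]$. If $V$ does not contain $E_{kk}$, the sum is as follows.

| $V$ | $V+E_{kk}$ |
|---|---|
| $0$ | $E_{kk}$ |
| $E_{ij}$ | $R_k$ if $i=k$; $C_k$ if $j=k$; otherwise $D_{ij,k}$ |
| $R_i$; $C_j$ | $T_{ik}$; $T_{kj}$ |
| $D_{ii,l}$, $\Theta_l$ | $\Sigma$ |
| $D_{ij,l}$ with $i\neq j$ | $T_{il}$ if $k=i$; $T_{lj}$ if $k=j$ |
| $T_{ij}$, $\Sigma$ | $\mathbb C^4$ |
| $N$ | $T_{12}$ if $k=1,2$; $T_{33}$ if $k=3$ |

Finally, $\det(M+cE_{kk})$ is linear in $c$, with a slope which vanishes exactly on $T_{kk}$. Therefore

$$P_k[\mathcal Q]=[\mathbb C^4]-[T_{kk}]+[R_k\cup C_k],\qquad P_k[\Delta]=[\Sigma]-[\Theta_k]+[E_{kk}].$$

No step produces $N$ from another cone. ∎

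### 3.3 The massive rung

By the lemma, $[X]$ is an integer combination of the classes $n(V)$ of $\{M\in V:\ UF\neq0\}$ over $S$. We show that each of them is constant.

If a linear $V$ contains $E_{33}$, then $M\to M+cE_{33}$ fixes $U$ and sends $F$ to $F-cU$. Hence $n(V)=0$. If $E_{kk}\subset V\subset T_{kk}$ with $k=1$ or $2$, then $M\to M+cE_{kk}$ fixes $F$ and sends $U$ to $U+c$. Again $n(V)=0$.

These two rules cover 25 of the 39 linear spaces in (3.4). The other 14 follow from the table below by two symmetries: transposition combined with $\tau\leftrightarrow\bar\tau$, and $M_{11}\leftrightarrow M_{22}$. We denote by $a,a'$ the coefficients of the spanning matrices.

| $V$ | $U$ | $F$ | $[U=0]$, $[F=0]$, $[U=F=0]$ | $n(V)$ |
|---|---|---|---|---|
| $0$ | $1$ | $\mu$ | $0,0,0$ | $1$ |
| $E_{12}$ | $1+a$ | $\mu+\tau a$ | $1,1,0$ | $-1$ |
| $E_{13}$ | $1$ | $\mu-\tau a$ | $0,1,0$ | $0$ |
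| $D_{11,2}$ | $1+a+a'$ | $\mu-aa'$ | $1,0,2$ | $2$ |
| $D_{13,2}$ | $1+a'$ | $\mu-a(\tau+a')$ | $1,0,1$ | $1$ |
| $T_{12}$ | $1+Z$ | $\mu+\tau M_{12}-M_{11}M_{22}$ | $1,1,0$ | $-1$ |
| $N$ | $1$ | $(a+\tau)(a'-\tau)+\mu+\tau^2$ | $0,0,0$ | $1$ |

For $D_{11,2}$, the two common zeros are given by the rational roots of $\lambda^2-\lambda+\mu$. For $T_{12}$, the common zero set is the hyperbola $(M_{11}+\tau)(M_{22}+\tau)=\mu-\tau\bar\tau$. Every row but the last uses only the properties of $S_9$ listed with (2.2). The last row also needs $\mu+\tau^2\ne0$.

For $V=\mathcal Q$ or $\Delta$ we have $F=\mu+\Lambda$. The origin contributes $1$ and the punctured cone has class $0$. Each ray meets $U=0$ at most once and $F=0$ at most once. So

$$n(V)=1-[Z\neq0]-[\Lambda\ne0]+[\Lambda=\mu Z\neq0],$$

with the classes taken in the projectivised cone.

For $\mathcal Q$ this is $\mathbb P^1\times\mathbb P^1$, of class 4. The locus $Z=0$ is a pair of crossing lines, of class 3. The loci $\Lambda=0$ and $\Lambda=\mu Z$ are smooth conics, because their coefficient matrices have determinants $-\tau\bar\tau$ and $\mu-\tau\bar\tau$. They meet in one point on $R_3$ and one on $C_3$, and these differ because $\Lambda(E_{33})=-1$. Thus $n(\mathcal Q)=1-1-2+0=-2$.

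For $\Delta$ we have a $\mathbb P^1$. There $Z$ has one zero, $\Lambda=M_{12}$ has two, and $\Lambda=\mu Z$ at the two roots of $\alpha(1-\alpha)=\mu$. Thus $n(\Delta)=1-1-0+2=2$.

Hence $[X]$ is constant over $S_9$, or over $S_{11}$ if the core has two triangles. This proves Theorem 1. ∎

As an illustration, the one-loop box has $\rho_H=(P_1-1)(P_2-1)([E_{12}]-[0])$, which gives $[X]=-5$. In accordance with [8], this counts its five master integrals: a tadpole, two bubbles, a triangle and the box.

## 4 Light $N_f$ contributions at any loop order

**Theorem 2.** *Every Laurent coefficient of an integral of family II or III lies in $\mathcal M_9$. For every amputated $L$-loop diagram for $gg\to t\bar t$ in Feynman gauge with at least $L-1$ closed light-quark loops, the Laurent coefficients of all tensor structures lie in $\mathcal M_{11}$. They lie in $\mathcal M_9$ unless the two external gluons are attached to two different quark triangles.*

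### 4.1 Two and three massive propagators

In family II, the massless part has $M\in R_1$. By (3.5), its class is a combination of $0,E_{11},E_{12},E_{13},R_1$. Give the two massive lines the parameters $1$ and $b\in\mathbb C^*$. The one-loop formula for the graph polynomials yields, up to the factor $\mathcal U_H$,

$$U=1+b+M_{11}+M_{12},\qquad F=\mu(1+b)^2+\tau M_{12}+\bar\tau bM_{11}.$$

We compute the class of $UF\ne0$ fibre by fibre over $b$.

- For $V=0$ we need $b\neq0,-1$. The class is $-1$.
- For $E_{11}$ the fibre is a line minus two points. These coincide at $b=-1$ and $b=\mu/(\bar\tau-\mu)$. The class is $2$.
- For $E_{12}$ the same holds with $b=-1$ and $b=(\tau-\mu)/\mu$. The class is $2$.
- For $E_{13}$ the fibre has class zero except at $b=\tau/\bar\tau$, where it is a full line. The class is $1$.
- For $R_1$ the fibre has class zero except at $b=\tau/\bar\tau$. There two parallel lines are removed from a plane, and they are distinct since $\mu\ne\tau\bar\tau$. The class is $-1$.

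By (2.2), the special values of $b$ in each case are finite, non-zero and distinct on all of $S_9$. So all five classes are constant.

In family III, let $a$ belong to the massless line and $b_1,b_2,b_3$ to the massive lines, and put $B=b_1+b_2+b_3$. Then

$$U=a+B,\qquad F=\mu B^2-b_1b_3+\tau ab_2 .$$

Over the torus $b_1b_2b_3\neq0$ in $\mathbb P^2$, which has class zero, $a$ must avoid three points. These never all coincide. Two of them coincide on the curves

$$B=0,\qquad \mu B^2=b_1b_3,\qquad (b_1-\tau B)(b_3-\tau B)=(\mu-\tau\bar\tau)B^2 .$$

The first is a line minus three points. The other two are smooth conics on $S_9$, and both meet $b_2=0$ in the two points where $b_1/B$ solves $\lambda^2-\lambda+\mu=0$. The first conic meets each of $b_1=0$ and $b_3=0$ once. The second meets each of them twice, and these points stay distinct because $\tau\neq0,\mu$. The total class is $-1+(2-4)+(2-6)=-7$, which is constant. This proves the first assertion.

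### 4.2 The diagrams

Contract each light-quark loop to a vertex. At most one cycle remains. A two-valent vertex changes the power of a gluon line by $\epsilon$ plus an integer and supplies a polynomial numerator. The tree parts contribute $t$- or $u$-channel top propagators and massless functions of $s$. The latter are powers of $s$ with $\epsilon$-dependent coefficients, so their expansions lie in $\mathcal M_9$.

If the cycle contains no top propagator, it is again a massless function of $s$. If it is a closed top loop, it is a bubble or a triangle, which arises from family III by contracting lines.

Otherwise the cycle consists of one stretch of the open top line and a chain of gluons joining its ends. We distinguish how many external gluons are attached to this chain.

- If none is, we obtain family III or a contraction of it.
- If one is, it is attached through a tree vertex or a quark triangle. We obtain family II or a contraction of it.
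- If both are attached at different places, we obtain a chain core with two side lines and the massive rung.
- If both are attached at the same place, we obtain a planar or crossed quark box with two side lines and the massive rung, or a contraction of it. The planar box is the chain core without triangles, extended by two side lines and a rung.

Theorem 1 and section 4.1 cover all of these cases. This proves Theorem 2. ∎

### 4.3 The two further letters

Let $I$ be the three-loop scalar integral formed by two massless triangles with a common corner and the massive rung, with unit powers on all seven lines. It is a contraction of the three-loop diagram with two quark triangles.

**Theorem 3.** *Some Laurent coefficient of $I$ has a branch point on $m^2s+(m^2-t)^2=0$, and so does not lie in $\mathcal M_9$.*

*Proof.* Set $m=1$, $v=t-1$ and $\zeta=-v^2/s$. In appendix C we show that a linear combination of analytic continuations of $I$, with coefficients meromorphic in $\epsilon$, equals

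$$\frac{\zeta\,(1-\zeta)^{-1+3\epsilon}}{v^{1+6\epsilon}}\ {}_2F_1\Big(1-4\epsilon,\,1-3\epsilon;\,2-6\epsilon;\,\frac{v}{\zeta-1}\Big)=-\frac1s\ln\frac{1-tu}{s+(1-t)^2}+\mathcal O(\epsilon). \tag{4.1}$$

Suppose that no Laurent coefficient of $I$ were branched on $s+(1-t)^2=0$ on any sheet. Then the same would hold for the leading term of (4.1), which is false. ∎

The mirror image of $I$ requires the second letter in (2.3).

## 5 Conclusions

The polylogarithms found in [1] for the two-loop non-planar double box describe planar and non-planar ladders with one massive rung at every loop order and every order in $\epsilon$. For the full set of $N_f^{L-1}$ integrals in $gg\to t\bar t$ the alphabet grows by two letters at three loops and never grows again. The rational prefactors have no denominators beyond the letters.

Two questions remain open. We have not identified the constants in the prefactors, which our argument only shows to be complex numbers. We also do not know whether the two further letters survive in the sum of diagrams or in the finite remainder.

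## A Proof of the criterion

Let $\pi:X\to S$ be the projection, with fibres $X_p$, and write $[X]=\chi[S]$ and $r=(-1)^n\chi$. Put $\mathcal R=\mathbb C[q_1^{\pm1},\dots,q_{n+k}^{\pm1}]$. Let $K$ be its field of fractions and $\mathfrak m$ the maximal ideal of the point $q=1$. Let $\mathcal L$ be the rank-one $\mathcal R$-local system on $X$ defined by the integrand, with $q_j=e^{2\pi i\nu_j}$.

By Poincaré duality, the stalk of $R^n\pi_!\mathcal L$ at $p$ is the group $H_n(X_p,\mathcal L)$ of compact twisted cycles. Its germs are obtained by keeping a cycle fixed as $p$ varies. Choose a dense Zariski open set $S^\circ\subset S$ over which $\pi$ is a topological fibre bundle [12]. Shrink it so that all sheaves entering the relation $[X]=\chi[S]$ are local systems there.

*Step 1: a local system on $S$.* Each $X_p$ is a smooth closed subvariety of a torus. The generic vanishing theorem [13] gives $H^j_c(X_p,\mathcal L\otimes K)=0$ for $j\neq n$. Hence $R\pi_!\mathcal L\otimes K$ is a single sheaf $\mathcal V$ in degree $n$, and all its stalks have dimension $r$.

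Since $\pi$ is affine, Artin's vanishing theorem [14, section 5.2] places $\mathcal V[2]$ in non-negative perverse degrees. In particular, $\mathcal V$ has no local sections supported on a proper subvariety. Each stalk therefore injects into the invariants of the local monodromy on a nearby stalk over $S^\circ$. Both stalks have dimension $r$. So the local monodromy is trivial, and $\mathcal V$ is a local system on $S$. This is a version of a result of [10].

*Step 2: unipotence.* A loop $\gamma$ in $S^\circ$ acts on the perfect complex $R\Gamma_c(X_p,\mathcal L)$ and has an alternating trace in $\mathcal R$. Over $K$ this trace is $(-1)^n\operatorname{tr}(\gamma|\mathcal V_p)$. At $q=1$ it is the alternating trace on $H_c^*(X_p,\mathbb C)$, which equals $\chi$ by hypothesis. Thus

$$\operatorname{tr}(\gamma|\mathcal V_p)\in r+\mathfrak m\qquad\text{for all }\gamma.$$

Apply this to all powers of $\gamma$. Newton's identities show that the characteristic polynomial of $\gamma$ has coefficients in $\mathcal R$ and is congruent to $(\lambda-1)^r$ modulo $\mathfrak m$.

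Let $\mathcal N$ be the image of $H_n(X_p,\mathcal L)$ in $\mathcal V_p$. It is a finitely generated $\mathcal R$-module with an action of $\pi_1(S)$. By Cayley–Hamilton, $(\gamma-1)^r\mathcal N\subset\mathfrak m\mathcal N$. Every $\gamma$ therefore acts unipotently on the finite-dimensional space $\mathcal N/\mathfrak m^j\mathcal N$. By Kolchin's theorem, a linear group of unipotent elements is simultaneously unitriangular.

*Step 3: periods.* The period $P_\sigma$ is entire in $\nu$ and $\mathcal R$-linear in $\sigma$. It vanishes on torsion classes, so it depends only on the image of $\sigma$ in $\mathcal N$. It continues analytically along all paths in $S^\circ$.

Let $p'\in S\setminus S^\circ$. By step 1, each branch is single-valued near $p'$, and some multiple $c(q)\sigma$ with $c\ne0$ is represented by a compact cycle in $X_{p'}$. Hence $c(q)P_\sigma$ is holomorphic near $p'$. So $P_\sigma$ is holomorphic outside the set where both $c(q)=0$ and $p\notin S^\circ$. This set has codimension at least two, and Hartogs' theorem extends $P_\sigma$ across it.

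The Taylor coefficients of order less than $j$ about an integer point depend only on $\sigma$ modulo $\mathfrak m^j\mathcal N$. They are therefore holomorphic on the universal cover of $S$ and have unipotent monodromy. They are periods of algebraic forms multiplied by logarithms. By the regularity of the Gauss–Manin connection [15], they have moderate growth.

*Step 4: iterated integrals.* This step is standard [16]. The branches of a Taylor coefficient span a unipotent local system. Take its canonical extension [15] to a smooth compactification $\bar S$ with normal crossing boundary. It is an iterated extension of trivial line bundles, and it splits because $H^1(\bar S,\mathcal O)=0$.

The connection matrix is then strictly triangular. Its entries are global logarithmic one-forms, that is, constant combinations of the $d\ln$ forms of the letters. Its fundamental solution $\Psi$ consists of iterated integrals and has the prescribed monodromy. A basis of branches, multiplied by $\Psi^{-1}$, is single-valued and holomorphic on $S$ with moderate growth. It therefore consists of regular functions on $S$. ∎

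## B Integration contours

We first find a contour on which each polynomial $f_j$ is bounded above and below, in modulus, by constant multiples of a subtraction-free rational function. For family II, and for family III at $s<0$ and $t<m^2$, the positive orthant has this property.

The crossed ladders have no Euclidean region, so we treat family I in the physical region, where $0<\mu,\tau,\bar\tau<1$. The row sums and column sums of $M$, and also $Q$, are subtraction-free or zero. This holds for the cores. A rung multiplies these quantities by $a/(a+Z)$. A side line adds $a$ to one row sum and one column sum, and adds $aM_{22}$ or $aM_{11}$ to $Q$; these entries are subtraction-free by (3.1). In particular, $0\le\alpha,\beta,\ell\le1$ and $Q\geq0$ on the positive orthant.

From (3.1) and (3.3),

$$\frac FU=h-\frac QZ,\qquad h=\frac{b\,(\mu b+Z\ell)}{b+Z}.$$

Rotate $b=|b|e^{-i\theta}$ with $0<\theta<\pi/2$, and put $w=b/Z$. Then

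$$-2\theta\le\arg h\le-\theta+\arg\frac{1+\mu w}{1+w}.$$

The last argument is continuous in $|w|$, is smaller than $\theta$, and vanishes at $|w|=0$ and $\infty$. It is thus bounded by some $\theta'<\theta$. So $h$ stays in a closed sector of the open lower half-plane, and the rotation implements the Feynman prescription. Moreover, $|F/U|$ is comparable to

$$\frac QZ+\frac{|b|\,(|b|+Z\ell)}{|b|+Z},$$

and $|U|$ is comparable to $|b|+Z$, as required.

We now regularise as in [17, 18]. Choose a smooth toric compactification whose fan refines the normal fans of all numerators and denominators of the comparison functions. In each corner chart, $f_j$ divided by a suitable monomial is a Laurent polynomial which is bounded above and below on the contour. It is therefore a polynomial without zeros on the closure of the contour.

The integrand thus has only monomial singularities at the boundary. Their exponents $l_i(\nu)$ are non-zero linear forms with integer coefficients. Replacing the boundaries by small circles gives a compact twisted cycle $\sigma$, and the analytically continued Feynman integral equals

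$$\frac{P_\sigma(\nu)}{\prod_i\big(e^{2\pi i\,l_i(\nu)}-1\big)}$$

times the usual $\Gamma$ functions and a power of $s$.

Near an integer point this has the form of a holomorphic function, with Taylor coefficients in $\mathcal M_9$ or $\mathcal M_{11}$, divided by a product of linear forms. Now restrict the exponents to an affine subspace through that point on which the integral is defined. Any linear form which vanishes on the subspace must divide the numerator, and such a division acts linearly on Taylor coefficients. So the form is preserved. On the line parametrised by $\epsilon$ the denominator becomes a power of $\epsilon$, and the claim follows.

## C A Mellin–Barnes calculation for the double triangle

Let $m=1$, $s<0$, $t<1$ and $-\tfrac13<\epsilon<0$. In each triangle we combine the two lines adjacent to the light-like momentum, as in [19]. Up to $\Gamma$ functions, the triangles become

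$$\int_0^1d\alpha\,[-(q-\alpha p_1)^2]^{-1-\epsilon},\qquad \int_0^1d\beta\,[-(q-p_1-\beta p_2)^2]^{-1-\epsilon}.$$

We combine these with the massive line, using Feynman parameters $w$, $1-w$ and $b$. Setting $\xi_1=w(1-\alpha)$ and $\xi_2=(1-w)\beta$ gives

$$I\propto\int_{\xi_i>0,\ \xi_1+\xi_2<1}\!\!\!d\xi_1d\xi_2\ \varrho\int_0^\infty\! db\,(1+b)^{-1+4\epsilon}\big[-s\xi_1\xi_2+b^2-vb(1-\xi_1-\xi_2)\big]^{-1-3\epsilon},$$

where $v=t-1$ and

$$\varrho=\int_{\xi_1}^{1-\xi_2}\!dw\,[w(1-w)]^{\epsilon-1}=\frac{\Gamma(\epsilon)^2}{\Gamma(2\epsilon)}-\sum_{k\ge0}\frac{(1-\epsilon)_k}{k!\,(k+\epsilon)}\big(\xi_1^{k+\epsilon}+\xi_2^{k+\epsilon}\big).$$

Here and below, $\propto$ suppresses a non-zero meromorphic function of $\epsilon$.

We take the discontinuity across $0<v<1$, which comes from the region where the square bracket is negative. With $b=v\eta$, $\eta'=1-\xi_1-\xi_2-\eta$ and $\zeta=-v^2/s$, it is proportional to $v^{-1-6\epsilon}h(\zeta)$, where

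$$h(\zeta)=\int_{\xi_1,\xi_2,\eta,\eta'>0}d\xi_1d\xi_2d\eta\ \varrho\,(1+v\eta)^{-1+4\epsilon}\,\big[\eta\eta'-\xi_1\xi_2/\zeta\big]_+^{-1-3\epsilon}.$$

Expand $\varrho\,(1+v\eta)^{-1+4\epsilon}$ in monomials $\xi_i^\kappa\eta^j$. By the Beta and Dirichlet integrals, each monomial contributes

$$\frac{\Gamma(-3\epsilon)\,\Gamma(-p)\,\Gamma(1+p)\,\Gamma(1+\kappa+p)\,\Gamma(j-3\epsilon-p)}{\Gamma(2+\kappa+j-6\epsilon)}$$

to the Mellin transform $\int_0^\infty d\zeta\,\zeta^{p-1}h$, for $-1-\epsilon<\operatorname{Re}p<0$. The sums over $k$ and $j$ converge locally uniformly for $\operatorname{Re}p<0$, away from the poles of the terms.

For $\kappa=k+\epsilon$, the poles on the left are simple and lie at $p=-1-n$ and $p=-1-n-\epsilon$ with integers $n\geq0$. Double poles arise only for $\kappa=0$. Hence

$$h=h_1\ln\zeta+h_2+\zeta^\epsilon h_3$$

with power series $h_i$ in $\zeta$. They converge because $h$ is a period and has regular singularities. The double poles give

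$$h_1\propto\sum_{j,n\ge0}\binom{4\epsilon-1}{j}\frac{\Gamma(1+j+n-3\epsilon)}{n!\,\Gamma(2+j-6\epsilon)}\,v^j\zeta^{n+1}\ \propto\ \zeta(1-\zeta)^{-1+3\epsilon}\,{}_2F_1\Big(1-4\epsilon,1-3\epsilon;2-6\epsilon;\frac v{\zeta-1}\Big),$$

where the sum over $n$ is a binomial series.

Let $\mathsf M$ denote continuation around $\zeta=0$ at fixed $v$. Then

$$(\mathsf M-e^{2\pi i\epsilon})(\mathsf M-1)\,h=2\pi i\,(1-e^{2\pi i\epsilon})\,h_1 .$$

This gives the left-hand side of (4.1). By step 3 of appendix A and by appendix B, all continuations of $I$ are meromorphic in $\epsilon$, so the identity can be expanded about $\epsilon=0$. The right-hand side of (4.1) follows from ${}_2F_1(1,1;2;-X)=\ln(1+X)/X$ and $(t-1)^2+st=1-tu$.
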